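\documentclass{amsart}

\newcommand{\univ}[1]{\mathcal{U}^{#1}}
\newcommand{\Le}[1]{L^{#1}(\exists)}
\newcommand{\qr}{\operatorname{qr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Neighborhoods in $k$-Universal Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Shelah's theorem that no disjunction of
existential first-order sentences in a bounded number of variables defines the
$k$-universal finite graphs. The proof rests on the observation that in a
minimal $k$-universal graph the neighbors of every vertex form a
$(k-1)$-universal graph. It needs only two union bounds from the theory of
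random graphs, and it extends the theorem from $k \geq 7$ to $k \geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to the question of defining $k$-universality in existential
finite variable logics, studied by Rosen and Weinstein \cite{RW} and by Rosen,
Shelah, and Weinstein \cite{RSW}. Our result, Theorem \ref{main-thm}, is due to
Shelah for $k \geq 7$ \cite[Theorem 2.1]{RSW}. His proof, the only earlier one
known to us, draws on the theory of sparse random graphs of \cite{SS}. It uses
the zero-one law, a closure operator built from dense extensions, a uniform
bound on the size of closures, and an amalgamation of closed sets that controls
the coloring number. The proof below needs none of these. We begin by fixing
notation and proving the one general fact about existential formulas that we
will use.

Graphs are finite and simple, with edge relation $E$, and may be empty. All
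subgraphs are induced, a set of vertices is identified with the subgraph it
induces, and an embedding is an isomorphism onto a subgraph. We write
$\Gamma_G(v)$ for the set of neighbors of $v$ in $G$. The formulas of $\Le{k}$
are built from atomic and negated atomic formulas (equality included) by
$\wedge$, $\vee$, and $\exists$, using only the variables $x_1, \ldots, x_k$.
Such a formula remains true on passing from a subgraph to the whole graph. We
write $\bigvee \Le{k}$ for the countable disjunctions of these formulas, and
$\qr$ for quantifier rank.

\begin{definition}
A chain of graphs $B_0 \subseteq B_1 \subseteq \cdots$ {\em $k$-absorbs} a graph
$A$ if, whenever $X \subseteq A$, $|X| < k$, and $a \in A - X$, every embedding
of $X$ into any $B_i$ extends to an embedding of $X \cup \{a\}$ into $B_{i+1}$.
\end{definition}

The next proposition is a form of the easy half of the pebble game
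characterization of existential logic due to Kolaitis and Vardi.

\begin{proposition}[cf.\ \cite{KV}]\label{absorb-prop}
If $B_0 \subseteq B_1 \subseteq \cdots$ $k$-absorbs $A$, then every sentence
$\theta \in \Le{k}$ true in $A$ is true in $B_{\qr(\theta)}$.
\end{proposition}

\begin{proof}
We show by induction on $\varphi \in \Le{k}$ that if $\overline{a}$ interprets
the free variables of $\varphi$, $A \models \varphi[\overline{a}]$, and $f$
embeds the set of entries of $\overline{a}$ into $B_i$, then
$B_{i+\qr(\varphi)} \models \varphi[f\overline{a}]$. Atomic and negated atomic
formulas are preserved by embeddings. The steps for $\wedge$ and $\vee$ hold
because truth persists up the chain. Finally, $\exists x\, \chi$ has fewer than
$k$ free variables, so $f$ extends to an embedding into $B_{i+1}$ whose domain
contains a witness for $x$, and the induction hypothesis applies to $\chi$.
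\end{proof}

\section{$k$-Universal Graphs: Definability and Neighborhoods}

Following \cite{RSW}, let $\Xi^k$ be the set of sentences of $\Le{k}$ that hold
in at least one graph. A graph is {\em $k$-universal} if it satisfies every
member of $\Xi^k$, and $\univ{k}$ denotes the class of such graphs. A graph with
a $k$-universal subgraph is itself $k$-universal. A $k$-universal graph is
{\em minimal} if none of its proper subgraphs is $k$-universal. Every
$k$-universal graph contains a minimal one, which for $k \geq 1$ is nonempty.

A graph $G$ is {\em $k$-extendible} if $|G| \geq k$ and, for all
$Y \subseteq X \subseteq G$ with $|X| = k-1$, some $v \in G - X$ has
$\Gamma_G(v) \cap X = Y$. Such graphs exist for every $k$ \cite{ER}. The
condition carries over to smaller sets $X$, since these can be enlarged. Hence
the constant chain $G \subseteq G \subseteq \cdots$ $k$-absorbs every graph, and
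$G$ is $k$-universal by Proposition \ref{absorb-prop}.

Rosen and Weinstein \cite{RW} showed that $\bigvee \Le{k}$ cannot define
$\univ{k}$ when $k \geq 2$. Shelah's theorem says that, for $k \geq 7$, no
finite number of additional variables helps. We prove it in a slightly wider
range.

\begin{theorem}\label{main-thm}
Let $k \geq 5$ and $k' \in \omega$. No sentence of $\bigvee \Le{k'}$ defines
$\univ{k}$ over the class of graphs.
\end{theorem}

A class of graphs is {\em finitely based} if it has a finite subset such that
every graph in the class contains a copy of a member of that subset. The proof
also yields \cite[Corollary 2.2]{RSW} in the same wider range.

\begin{corollary}\label{base-cor}
If $k \geq 5$, then neither $\univ{k}$ nor the class of $k$-extendible graphs is
finitely based.
\end{corollary}

We derive the theorem from the following counterpart of \cite[Lemma 2.6]{RSW}.

\begin{lemma}\label{central-lemma}
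For each $k \geq 5$ there is a chain of graphs
$M_0 \subseteq M_1 \subseteq \cdots$ such that
\begin{enumerate}
\item no $M_d$ is $k$-universal, and
\item for every $k' \in \omega$, the chain $k'$-absorbs some $k$-extendible
graph $N$.
\end{enumerate}
\end{lemma}

Two ideas in the proof come from \cite{RSW}: to take for $N$ a sparse random
graph, and to play the small degrees in its small subgraphs against the large
degrees that universality requires. The difference lies in the graphs $M_d$. In
\cite{RSW} they are built so that each vertex has fewer than $2^{k-2}$ earlier
neighbors. A vertex of $N$ may, however, be adjacent to all of the $k'-1$
vertices already embedded, and the closure operator is there to anticipate such
vertices. We allow a vertex any number of earlier neighbors, and ask only that
they not form a $(k-1)$-universal graph.

Three sublemmas prepare the way. The first is the reason that this weaker
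requirement suffices. It and the second have familiar analogs for extendible
graphs, also known as existentially closed graphs (see \cite{Bonato}).

\begin{sublemma}\label{nbhd-sublemma}
If $j \geq 1$ and $G$ is a minimal $(j+1)$-universal graph, then $\Gamma_G(v)$
is $j$-universal for every $v \in G$.
\end{sublemma}

\begin{proof}
Let $\psi \in \Xi^j$; we show that $\Gamma_G(v) \models \psi$. By minimality,
some $\theta \in \Xi^{j+1}$ is false in $G - \{v\}$.

For each variable $x$ among $x_1, \ldots, x_{j+1}$, form $\psi^*(x)$ by
rewriting $\psi$ in the other $j$ variables and replacing each subformula
$\exists y\, \chi$ by $\exists y\, (E(x,y) \wedge \chi)$. This formula says that
the neighborhood of $x$ satisfies $\psi$. Now form $\theta^*$ from $\theta$ by
replacing each subformula $\exists x\, \chi$ by
$\exists x\, (\psi^*(x) \wedge \chi)$. Then $\theta^* \in \Le{j+1}$, and a graph
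$H$ satisfies $\theta^*$ exactly when its subgraph
\[
H^* = \{ w \in H : \Gamma_H(w) \models \psi \}
\]
satisfies $\theta$.

Let $H$ consist of two disjoint copies of $G$ with all edges between them. Both
$\psi$ and $\theta$ hold in $G$, and every neighborhood in $H$ contains a copy
of $G$. So $H^* = H \models \theta$, which shows that $\theta^* \in \Xi^{j+1}$.
It follows that $G \models \theta^*$, that is, $G^* \models \theta$. As $\theta$
is false in every subgraph of $G - \{v\}$, we must have $v \in G^*$.
\end{proof}

\begin{sublemma}\label{size-sublemma}
If $j \geq 3$, then every $j$-universal graph has at least $2j+3$ vertices.
\end{sublemma}

\begin{proof}
Adjacency and nonadjacency in the complement of a graph are expressed by the
quantifier-free formulas $x \neq y \wedge \neg E(x,y)$ and $x = y \vee E(x,y)$.
Substituting these into sentences shows that each $\univ{j}$ is closed under
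taking complements of graphs.

For $j \geq 1$, let $u_j$ be the least size of a $j$-universal graph. If $G$ is
$(j+1)$-universal and of size $u_{j+1}$, then both $G$ and its complement are
minimal. By Sublemma \ref{nbhd-sublemma}, every vertex has at least $u_j$
neighbors in each of them, so
\[
u_{j+1} \geq 2u_j + 1.
\]
Since $u_1 \geq 1$, we have $u_2 \geq 3$. Equality would give a graph on three
vertices with every degree equal to $1$, which is impossible. Thus $u_2 \geq 4$
and $u_3 \geq 9$, and the bound follows by induction.
\end{proof}

The last sublemma supplies $N$. Both estimates in its proof are standard.

\begin{sublemma}\label{random-sublemma}
For all $k \geq 5$ and $k' \in \omega$, there is a $k$-extendible graph $N$ with
no $(k-1)$-universal subgraph on at most $k'$ vertices.
\end{sublemma}

\begin{proof}
Fix $\alpha$ with $2/(2k-1) < \alpha < 1/(k-1)$. Let $N$ be the random graph on
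$n$ vertices whose edges appear independently with probability
$p = n^{-\alpha}$. Once $n \geq k$ and $p \leq 1/2$, a union bound over the
pairs $Y \subseteq X$ shows that $N$ fails to be $k$-extendible with probability
at most
\[
(2n)^{k-1}(1-p^{k-1})^{n-k+1}
\leq (2n)^{k-1} \exp\bigl(-(n-k+1)\,n^{-\alpha(k-1)}\bigr).
\]
This tends to $0$ as $n \to \infty$, because $\alpha(k-1) < 1$.

By Sublemmas \ref{nbhd-sublemma} and \ref{size-sublemma}, every vertex of a
minimal $(k-1)$-universal graph has degree at least $2(k-2)+3 = 2k-1$. So if $N$
has a $(k-1)$-universal subgraph on at most $k'$ vertices, then for some
$1 \leq s \leq k'$ it has $s$ vertices spanning at least $(2k-1)s/2$ edges. The
probability of this is at most
\[
\sum_{s=1}^{k'} n^s\, 2^{\binom{s}{2}}\, p^{(2k-1)s/2}
= \sum_{s=1}^{k'} 2^{\binom{s}{2}}\, n^{s(1-\alpha(2k-1)/2)},
\]
which tends to $0$ because $\alpha(2k-1) > 2$. For large $n$, therefore, some
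outcome has both of the required properties.
\end{proof}

We can now build the chain. The construction is modeled on that of Henson's
homogeneous $K_k$-free graph \cite{Henson}, with $k$-universality in the role of
containing $K_k$.

\begin{proof}[Proof of Lemma \ref{central-lemma}]
Let $M_0$ be empty. To obtain $M_{i+1}$ from $M_i$, add, for each
$S \subseteq M_i$ that is not $(k-1)$-universal, a new vertex $v_{i,S}$ whose
set of neighbors in $M_{i+1}$ is exactly $S$. Each $M_i$ is finite.

1. Suppose that some $M_d$ is $k$-universal, and let $G \subseteq M_d$ be a
minimal $k$-universal subgraph. Take the least $i$ with $G \subseteq M_{i+1}$.
Then $G$ contains a vertex $v_{i,S}$, and $\Gamma_G(v_{i,S}) \subseteq S$. By
Sublemma \ref{nbhd-sublemma}, $S$ is $(k-1)$-universal, contrary to the
construction.

2. Given $k'$, take $N$ from Sublemma \ref{random-sublemma}. Let
$X \subseteq N$ with $|X| < k'$, let $a \in N - X$, and let $f$ embed $X$ into
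$M_i$. The graph $S = f(X \cap \Gamma_N(a))$ is isomorphic to a subgraph of $N$
on fewer than $k'$ vertices, so it is not $(k-1)$-universal. Sending $a$ to
$v_{i,S}$ extends $f$ to an embedding of $X \cup \{a\}$ into $M_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Suppose that a disjunction of sentences of $\Le{k'}$ defines $\univ{k}$. The
graph $N$ of Lemma \ref{central-lemma} is $k$-universal, so it satisfies some
disjunct $\theta$. By Proposition \ref{absorb-prop}, $M_{\qr(\theta)}$ satisfies
$\theta$ as well. But $M_{\qr(\theta)}$ is not $k$-universal, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{base-cor}]
Take finitely many members of either class, and let $k'$ bound their sizes. All
of them are $(k-1)$-universal, so none embeds into the graph $N$ of Sublemma
\ref{random-sublemma}. Yet $N$ belongs to both classes.
\end{proof}

\end{document}
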